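\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\noi}{\noindent}
\newcommand{\qed}{\hspace*{\fill}$\rule{1ex}{1.4ex}$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm d}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Phase coexistence in Schl\"ogl's second model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noi
We consider random walkers that react on site at polynomial rates. Athreya and Swart proved that branching, deaths, and pairwise annihilation and coalescence allow at most one nontrivial homogeneous invariant law. It is an old question whether cubic rates can give two, in a system without an absorbing state. We show that they can. On $\Z^d$ with $d\geq2$, for every nearest-neighbor walk with a bias, however small, Schl\"ogl's second model has two homogeneous invariant laws for an open set of rates. The same is true for every finite-range walk on a nonamenable homogeneous lattice. Our results apply to general bistable polynomial rates, with or without annihilation. Symmetric walks on $\Z^d$ are not covered.
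\end{abstract}

\noi
{\it MSC 2020.} Primary: 60K35; Secondary: 82C22, 82C26, 34A33.\\
{\it Keywords.} Reaction-diffusion process, Schl\"ogl model, phase transition, bistable front, Toom's theorem.

\tableofcontents

\section{Results}

\subsection{Introduction}

In \cite{AS12}, Athreya and Swart studied random walkers that branch, die, and annihilate or coalesce in pairs. Extending their work \cite{AS05}, they proved that on an infinite homogeneous lattice, such a system has at most one nontrivial homogeneous invariant law, whether or not the walk is symmetric. Their proof uses a duality that depends on the special form of the rates, which are at most quadratic. These systems belong to the larger family of reaction-diffusion processes with polynomial rates, and one would like to know whether uniqueness holds throughout this family.

The standard test case is Schl\"ogl's second model \cite{Sch72}. Here the particles perform independent random walks with jump rate one, and the number $n$ of particles at a site changes as
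\begin{equation}\label{schlogl}
\begin{array}{ll}
n\mapsto n+1&\mbox{with rate }\beta_0+\beta_2n(n-1),\\[2pt]
n\mapsto n-1&\mbox{with rate }\de_1n+\de_3n(n-1)(n-2).
\end{array}
\end{equation}
This reaction can have two stable concentrations, and it is a prototype for first order phase transitions out of equilibrium. When $\beta_0>0$, there is no absorbing state, and the rigorous results that we know of all establish uniqueness. They cover the reversible case \cite{DDL90}, small migration \cite{Neu90}, and various explicit parameter regions \cite{Che90}. Whether a polynomial model without an absorbing state can have more than one invariant law is a long-standing problem; see \cite[Part~IV]{Che04} and \cite[Chapter~9]{Che05}. To our knowledge, no example was known for any jump kernel.

The difficulty is that bistability of the local reaction does not by itself lead to two phases. In an infinite system, droplets of every size eventually appear, and one expects that a large droplet of the more stable phase grows. Coexistence should then require an exact balance between the phases. Since there is no symmetry between the phases and no formula for the invariant laws, it is not clear how to locate this balance.

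In the present paper, we show that on $\Z^d$ with $d\geq2$, an exact balance is not needed once the walk has a bias. The third moment of the jumps makes the speed of a front depend nonlinearly on its normal vector, and as a result, finite droplets of {\em both} phases shrink. We deduce that two phases coexist for an open set of rates. We prove the same on nonamenable lattices, where no bias is needed.

Section~\ref{S:defs} introduces the models and Section~\ref{S:main} states our theorems. In Section~\ref{S:disc} we discuss earlier work, explain what remains open, and outline the proofs, which fill Section~\ref{S:proofs}.

\subsection{Definition of the models}\label{S:defs}

Let $\La$ be a countably infinite set and let $q(i,j)\geq0$ satisfy $q(i,i)=0$ and $\sum_jq(i,j)=\sum_jq(j,i)=1$. We join $i$ and $j$ by an edge if $q(i,j)+q(j,i)>0$, and we assume that the resulting graph is connected and locally finite. We write $\dist$ for the graph distance, $B(i,R)$ for the closed ball, and $o$ for a fixed site. We also assume that the bijections of $\La$ that preserve $q$ act transitively. A law on $\N^\La$ is {\em homogeneous} if it is invariant under these bijections.\medskip

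\noi
{\em Reaction-diffusion processes.} Fix $K\geq3$. Let $\mathcal R$ be the set of all vectors $r=(a_k,b_k,c_k)_{0\leq k\leq K}$ of nonnegative numbers such that $a_0=a_1=c_0=b_K=0$ and $c_K>0$. For a {\em volume} $N\geq1$, put
\begin{equation}
b^N(n):=\sum_{k=0}^Kb_kN^{1-k}\,n(n-1)\cdots(n-k+1)\qquad(n\in\N),
\end{equation}
and define $a^N$ and $c^N$ likewise. For $\ga>0$, the {\em $(q,\ga,r,N)$-process} $X=(X_t)_{t\geq0}$ has the following dynamics.
\begin{itemize}
\item[$1^\circ$] Every particle at $i$ moves to $j$ with rate $\ga q(i,j)$.
\item[$2^\circ$] A site with $n$ particles gains one particle with rate $b^N(n)$.
\item[$3^\circ$] A site with $n$ particles loses one particle with rate $c^N(n)$.
\item[$4^\circ$] A site with $n$ particles loses two particles with rate $a^N(n)$.
\end{itemize}
The systems of \cite{AS12} use only the coefficients $a_2,b_1,c_1,c_2$. Schl\"ogl's second model uses $b_0,b_2,c_1,c_3$.

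The construction of $X$ is standard. Fix $\kappa>0$ so large that
\begin{equation}\label{omega}
\omega_y(i):=e^{-\kappa\,\dist(y,i)}
\end{equation}
is summable in $i$, and let $\mathcal E$ be the space of all $x\in\N^\La$ with $\|x\|:=\sum_i\omega_o(i)x(i)<\infty$. For finite $\De\subset\La$, let $X^\De$ be the nonexplosive Markov chain in which reactions take place only in $\De$ and particles that leave $\De$ are removed. Couple two such chains so that they make the same transitions whenever possible. The rates are nondecreasing in $n$, an annihilation never increases the discrepancy at a site, and the increments of $b^N-c^N$ are bounded from above. Hence the expected distance between the chains grows at most by a factor $e^{Ct}$. As in \cite{LS81}, \cite[Chapter~13]{Che04} and \cite[Section~2]{AS12}, it follows that $X^\De$ converges in law, as $\De\uparrow\La$, to a Markov process $X$ in $\mathcal E$ whose semigroup preserves Lipschitz functions.\medskip

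\noi
{\em The rate equation.} For large $N$, the density $X/N$ is close, over bounded times, to a solution of
\begin{equation}\label{rate}
\tfrac{\partial}{\partial t}u=Lu+f(u),\qquad Lu(i):=\ga\sum_jq(j,i)\big(u(j)-u(i)\big),
\end{equation}
where $f(u):=\sum_k(b_k-c_k-2a_k)u^k$. We put $\Theta:=\sup_{u\geq0}f'(u)$, which is finite. We call $r$ {\em bistable} if $f$ has exactly three zeros $0<u_-<u_0<u_+$ in $[0,\infty)$ and $f'(u_\pm)<0$. Then $b_0>0$, so there is no absorbing state. A bistable $r$ is {\em balanced} if $\int_{u_-}^{u_+}f(u)\,\di u=0$.

\subsection{Main results}\label{S:main}

Let $r$ be bistable. We say that $(q,\ga,r)$ {\em has two stable phases with precision $\eta$} if there exist a neighborhood $\mathcal U$ of $r$ in $\mathcal R$ and an $N_0<\infty$ such that for all $r'\in\mathcal U$ and $N\geq N_0$, the $(q,\ga,r',N)$-process has homogeneous invariant laws $\nu_-$ and $\nu_+$ with
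\begin{equation}\label{phases}
\nu_\pm\big(\{x:|x(o)/N-u_\pm|>\eta\}\big)\leq\eta.
\end{equation}
For small $\eta$, these laws are different.

On $\La=\Z^d$ we consider kernels of the form $q(i,j)=q(j-i)$ and write
\begin{equation}
m_k(\xi):=\sum_jq(j)(\xi\cdot j)^k\qquad(\xi\in\R^d).
\end{equation}
The quadratic form $m_2$ is positive definite. We call $q$ {\em skew} if the cubic form $m_3$ is not the product of $m_2$ and a linear form. This is possible only if $d\geq2$. It does not require the walk to have a nonzero mean.

\begin{theorem}{\bf(Coexistence on the integer lattice)}\label{T:Zd}
Let $q$ be a skew kernel on $\Z^d$, let $r$ be bistable and balanced, and let $\eta>0$. Then, for all sufficiently large $\ga$, the triple $(q,\ga,r)$ has two stable phases with precision $\eta$.
\end{theorem}

For a general lattice, we put
\begin{equation}
\gap(q):=\inf\Big\{\tfrac12\sum_{ij}q(i,j)\big(z(i)-z(j)\big)^2:\sum_iz(i)^2=1\Big\},
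\end{equation}
and we call $(\La,q)$ {\em nonamenable} if $\gap(q)>0$. Examples are simple random walks on regular trees of degree at least three and on Cayley graphs of nonamenable groups. Here no balance is needed.

\begin{theorem}{\bf(Coexistence on nonamenable lattices)}\label{T:non}
Let $r$ be bistable and assume that $\ga\,\gap(q)>\Theta$. Then $(q,\ga,r)$ has two stable phases with precision $\eta$, for every $\eta>0$.
\end{theorem}

\begin{corollary}{\bf(Schl\"ogl's second model)}\label{C:sch}
Assume either that $q$ is a nearest-neighbor kernel on $\Z^d$, $d\geq2$, that is not symmetric, or that $(\La,q)$ is nonamenable. Then there is a nonempty open set of $(\beta_0,\beta_2,\de_1,\de_3)\in(0,\infty)^4$ for which the model (\ref{schlogl}) has at least two homogeneous invariant laws.
\end{corollary}
{\bf Proof} For a nearest-neighbor kernel, $m_2(\xi)=\sum_ks_k\xi_k^2$ with all $s_k>0$, and $m_3(\xi)=\sum_k(q(e_k)-q(-e_k))\xi_k^3$. Suppose that $m_3(\xi)=m_2(\xi)\sum_kl_k\xi_k$. Comparing the coefficients of $\xi_k\xi_{k'}^2$ for $k'\neq k$ gives $l_k=0$, so $q$ is symmetric. Thus every non-symmetric $q$ is skew.

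Now take $(b_0,b_2,c_1,c_3)=(6,6,11,1)$. Then $f(u)=-(u-1)(u-2)(u-3)$, which is bistable and balanced. We apply Theorem~\ref{T:Zd} or \ref{T:non} and divide all rates by $\ga$. For suitable $\ga$ and $N$, this gives the claim in a neighborhood of $\ga^{-1}(6N,6N^{-1},11,N^{-2})$.\qed

\subsection{Discussion and outline}\label{S:disc}

Theorem~\ref{T:Zd} shows that the uniqueness theorem of \cite{AS12} already fails for rates of degree three. Coexistence occurs on an open set, so it persists when the rates are changed slightly in favor of either phase. In an equilibrium system on $\Z^d$, one expects coexistence only on a hypersurface.

Our main external tool is Toom's stability theorem for cellular automata \cite{Too80}; see also \cite{BG91,SST22}. The idea that direction-dependent interface speeds can lead to coexistence on an open set is due to Bennett and Grinstein \cite{BG85}. It was developed for continuous variables in \cite{HJG90}, and the effect has been seen in simulations of the quadratic contact process \cite{LGE07}. Our use of a deterministic limit, followed by a comparison with a discrete model, is in the spirit of Durrett and Neuhauser \cite{DN94}. Their arguments rely on one phase invading the other, whereas we need each phase to eliminate droplets of the other. The sub- and supersolutions below are of the type introduced by Fife and McLeod \cite{FM77}. Lattice fronts close to the continuum limit have been studied in \cite{BCC03}.

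The main new observation is the following. For large $\ga$, a front with normal vector $\xi$, normalized so that $m_2(\xi)=2$, moves with speed
\begin{equation}\label{speed}
v(\xi)=\ga m_1(\xi)-\sigma m_3(\xi)
\end{equation}
up to a small error, where $\sigma>0$ depends only on $f$. The first term is large, but it only translates a droplet. If $q$ is skew, then the second term is not a translation, and it makes a suitably oriented triangle collapse. Since $v$ is odd, the same triangle works for both phases.

We fall short of simple random walk on $\Z^d$, for which the problem is usually stated. For symmetric $q$, equation (\ref{rate}) is a gradient flow, and our mechanism is absent. We expect that any proof in that case has to use the fluctuations of the particle system.

After a locality estimate in Section~\ref{S:rate}, we prove (\ref{speed}) and the erosion of droplets in Section~\ref{S:front}. Section~\ref{S:dev} bounds the probability that the particle system deviates from (\ref{rate}) at many space-time points simultaneously. Theorems~\ref{T:Zd} and \ref{T:non} are proved in Sections~\ref{S:Zd} and \ref{S:non}. We use neither duality nor monotonicity of the particle system.

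\section{Proofs}\label{S:proofs}

Throughout, $r$ is bistable and $u_*$ stands for either $u_-$ or $u_+$. We fix $\rho\in(0,u_-/3)$ and $\mu>0$ such that
\begin{equation}\label{rho}
f'(u)\leq-2\mu\quad\mbox{whenever }|u-u_*|\leq3\rho.
\end{equation}
It suffices to prove the theorems for $\eta\leq\rho/4$, which we assume from now on.

\subsection{The rate equation}\label{S:rate}

A {\em solution on} $\De\subset\La$ is a bounded function $u:[0,\infty)\times\La\to[0,\infty)$ that vanishes outside $\De$ and solves (\ref{rate}) at the sites of $\De$. Every bounded nonnegative initial state on $\De$ determines a unique solution.

If $u,u'\geq0$ are a sub- and a supersolution at a site $i$, then $z:=(u-u')_+$ satisfies
\begin{equation}\label{kato}
\tfrac{\partial}{\partial t}z(t,i)\leq Lz(t,i)+\Theta z(t,i)\quad\mbox{for a.e.\ }t.
\end{equation}
This gives the usual comparison principle. Let $\ov u$ solve $\ov u{}'=f(\ov u)$ with $\ov u(0+)=\infty$. Then $\ov u(t)\downarrow u_+$ as $t\to\infty$. Since $K\geq3$, we have $\ov u(t)\leq C(1+t^{-1/2})$, so $\ov u$ is integrable at zero. By comparison, every solution satisfies $u(t,i)\leq\ov u(t)$. Comparing also with the spatially constant solution started in zero, we see that
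\begin{equation}\label{band}
u_--o(1)\leq u(t,i)\leq u_++o(1)\quad\mbox{as }t\to\infty,
\end{equation}
uniformly over all sites and all solutions on $\La$.

\begin{lemma}{\bf(Locality)}\label{L:loc}
For all $\ga,T>0$ there exist $\eps_R\to0$ $(R\to\infty)$ with the following property. If $u,u'$ are solutions on sets that contain $B(i,R)$, and $u(0,\cdot)\leq u'(0,\cdot)$ on $B(i,R)$, then $u(t,i)\leq u'(t,i)+\eps_R$ for all $t\leq T$.
\end{lemma}
{\bf Proof} Let $z_k(t)$ be the maximum of $(u-u')_+$ over $B(i,k)$. By (\ref{kato}), $z_k(t)\leq(\ga+\Theta)\int_0^tz_{k+1}(s)\,\di s$ for $k\leq R$, while $z_{R+1}\leq\ov u$. Iterating, we obtain $z_0(t)\leq(\ga+\Theta)^{R+1}(T^R/R!)\int_0^T\ov u(s)\,\di s$.\qed

\subsection{Fronts and droplets}\label{S:front}

In this section, $\La=\Z^d$ and $r$ is balanced. Then the equation $\psi'=(-2\int_{u_-}^\psi f)^{1/2}$ defines an increasing function $\psi:\R\to(u_-,u_+)$ with
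\begin{equation}
\psi''+f(\psi)=0\quad\mbox{and}\quad\psi(\pm\infty)=u_\pm.
\end{equation}
As $s\to\pm\infty$, $\psi'(s)$ is asymptotic to a positive multiple of $\exp(-|f'(u_\pm)|^{1/2}|s|)$. We define $v(\xi)$ by (\ref{speed}), with
\begin{equation}
\sigma:=\frac{\int(\psi'')^2}{6\int(\psi')^2}>0.
\end{equation}

\begin{lemma}{\bf(Speed of a front)}\label{L:front}
Fix $\eps>0$ and $\xi\in\R^d$ with $m_2(\xi)=2$. For each sufficiently large $\ga$, there is a $T_0$ such that the following holds for all $T\geq T_0$, all $\ell\in\R$, and all solutions $u$ on $\Z^d$.
\begin{itemize}
\item[{\rm(i)}] If $u(0,i)\geq u_+-\eta$ whenever $\xi\cdot i\geq\ell$, then $|u(T,i)-u_+|\leq\eta/3$ whenever $\xi\cdot i\geq\ell+(v(\xi)+\eps)T$.
\item[{\rm(ii)}] If $u(0,i)\leq u_-+\eta$ whenever $\xi\cdot i\leq\ell$, then $|u(T,i)-u_-|\leq\eta/3$ whenever $\xi\cdot i\leq\ell+(v(\xi)-\eps)T$.
\end{itemize}
\end{lemma}
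{\bf Proof} Put $h:=\ga^{-1/2}$, and abbreviate $m_k=m_k(\xi)$ and $v=v(\xi)$.

We start by correcting the profile $\psi$. Let $g:=\frac16m_3\psi'''+\sigma m_3\psi'$. By partial integration and the choice of $\sigma$, we have $\int g\psi'=0$. Moreover $|g|\leq C\psi'$, since $\psi'''=-f'(\psi)\psi'$. Therefore the function
\begin{equation}
J(s):=\int_{-\infty}^sg\psi'=-\int_s^\infty g\psi'
\end{equation}
satisfies $|J|\leq C(\psi')^2$. It follows that $\psi_1(s):=\psi'(s)\int_0^sJ/(\psi')^2$ is bounded, and differentiation shows that
\begin{equation}
\psi_1''+f'(\psi)\psi_1=g.
\end{equation}
By this equation, all derivatives of $\psi_1$ are bounded as well. Thus $W:=\psi+h\psi_1$ satisfies
\begin{equation}\label{W}
W''+f(W)=hg+O(h^2).
\end{equation}
Here and below, $O(h^2)$ is uniform in all other variables.

We next construct a subsolution. Let $M:=(\Theta+2\mu)/p$, where $p>0$ is the minimum of $\psi'$ over the set where $u_-+\rho\leq\psi\leq u_+-\rho$. For a constant $\zeta_0$ to be chosen later, put
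\begin{equation}
\alpha(t):=h^{3/2}+3\eta e^{-\mu t},\qquad\zeta(t):=\zeta_0+M\int_0^t\alpha(s)\,\di s,
\end{equation}
and
\begin{equation}
w(t,i):=W\big(h(\xi\cdot i-\ell-vt)-\zeta(t)\big)-\alpha(t).
\end{equation}
Since $m_2=2$, Taylor's formula gives
\begin{equation}
Lw=-h^{-1}m_1W'+W''-\tfrac16hm_3W'''+O(h^2).
\end{equation}
On the other hand, $\frac{\partial}{\partial t}w=-(h^{-1}m_1-h\sigma m_3+M\alpha)W'-\alpha'$. Using (\ref{W}), we find that
\begin{equation}\label{resid}
\tfrac{\partial}{\partial t}w-Lw-f(w)=-M\alpha W'-\alpha'+f(W)-f(W-\alpha)+O(h^2).
\end{equation}
We take $h$ so small that $h^{3/2}$ and $h\|\psi_1\|_\infty$ are at most $\eta/8$. Then $\alpha\leq\rho$ and $w\geq0$. We have $-\alpha'\leq\mu\alpha$. Since $\alpha\geq h^{3/2}$, we also have $M\alpha h\|\psi_1'\|_\infty+O(h^2)\leq\mu\alpha$ for small $h$. Hence the right-hand side of (\ref{resid}) is at most
\begin{equation}
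-M\alpha\psi'+2\mu\alpha+f(W)-f(W-\alpha).
\end{equation}
Where $\psi$ is within distance $\rho$ of $u_-$ or $u_+$, this is nonpositive by (\ref{rho}). Elsewhere it is at most $(-Mp+2\mu+\Theta)\alpha=0$. Thus $w$ is a subsolution. Finally, we require that $Mh^{1/2}\leq\eps/2$. From now on $h$ is fixed.

Let $u$ be as in part (i). By (\ref{band}), there is a $T_1$ such that $u_--\eta\leq u(T_1,\cdot)\leq u_++\eta$. We apply Lemma~\ref{L:loc} to $u$ and the spatially constant solution started in $u_+-\eta$. This gives an $R_1$ such that $u(T_1,i)\geq u_+-2\eta$ whenever $\xi\cdot i\geq\ell+R_1$. Now $w(0,\cdot)\leq u_+-2\eta$ everywhere, and for large $\zeta_0$ we have $w(0,i)\leq u_--\eta$ whenever $\xi\cdot i\leq\ell+R_1$. The constants $T_1,R_1,\zeta_0$ do not depend on $u$ or $\ell$. By comparison, $u(T,\cdot)\geq w(T-T_1,\cdot)$.

If $\xi\cdot i\geq\ell+(v+\eps)T$, then the argument of $W$ in $w(T-T_1,i)$ is at least $\frac12h\eps T-C$, where $C$ does not depend on $T$. Therefore $u(T,i)\geq u_+-\eta/4-o(1)$ as $T\to\infty$. Together with (\ref{band}), this proves (i).

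For part (ii), we use $W(h(\xi\cdot i-\ell-vt)+\zeta(t))+\alpha(t)$ in place of $w$. The right-hand side of (\ref{resid}) becomes $M\alpha W'+\alpha'+f(W)-f(W+\alpha)+O(h^2)$, which is nonnegative by the same estimates. At time $T_1$, the solution is at most $u_++\eta$ everywhere and at most $u_-+2\eta$ where $\xi\cdot i\leq\ell-R_1$. For large $\zeta_0$ it thus lies below the initial state of this supersolution, and we conclude as before.\qed

\begin{proposition}{\bf(Erosion of both phases)}\label{P:erode}
Let $q$ be skew. For each sufficiently large $\ga$, there exist $T,R$ with $\eps_R\leq\eta/6$, and nonempty sets $A_1,A_2,A_3\subset B(0,R)$ whose convex hulls have no point in common, with the following property. If $u$ is a solution on a set containing $B(i,R)$, and $|u(0,\cdot)-u_*|\leq\eta$ on $i+A_s$ for some $s$, then $|u(T,i)-u_*|\leq\eta/2$.
\end{proposition}
{\bf Proof} The function $m_3/m_2$, extended by zero at the origin, is continuous, odd, and homogeneous of degree one. Since $q$ is skew, it is not linear and hence not additive. So there are three vectors with sum zero at which its values have a nonzero sum. These vectors are nonzero, and after a change of sign, the sum of the values is positive. Writing the vectors as $\lambda_s\xi_s$ with $\lambda_s>0$ and $m_2(\xi_s)=2$, we get
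\begin{equation}\label{triple}
\sum_{s=1}^3\lambda_s\xi_s=0\quad\mbox{and}\quad\sigma\sum_{s=1}^3\lambda_sm_3(\xi_s)>\eps\sum_{s=1}^3\lambda_s
\end{equation}
for some $\eps>0$ that does not depend on $\ga$. Choose $\ga$ and $T$ such that Lemma~\ref{L:front} applies to all six vectors $\pm\xi_s$, and define half-spaces
\begin{equation}
H_s:=\big\{x\in\R^d:\xi_s\cdot x\geq-(v(\xi_s)+\eps)T\big\}.
\end{equation}
Since $m_1$ is linear, $\sum_s\lambda_sm_1(\xi_s)=0$. A point $x\in H_1\cap H_2\cap H_3$ would therefore satisfy
\begin{equation}
0=\sum_s\lambda_s\,\xi_s\cdot x\geq T\sum_s\lambda_s\big(\sigma m_3(\xi_s)-\eps\big)>0.
\end{equation}
So the intersection is empty.

Let $u'$ be a solution on $\Z^d$ with $|u'(0,\cdot)-u_*|\leq\eta$ on $H_s\cap\Z^d$. Then $|u'(T,0)-u_*|\leq\eta/3$. For $u_*=u_+$, this is Lemma~\ref{L:front}~(i) with $\xi=\xi_s$. For $u_*=u_-$, it is part (ii) with $\xi=-\xi_s$ and $\ell=(v(\xi_s)+\eps)T$, because $v(-\xi_s)=-v(\xi_s)$.

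Take $R$ so large that $\eps_R\leq\eta/6$ and the sets $A_s:=H_s\cap B(0,R)$ are nonempty. By translation we may assume that $i=0$. Let $u'$ be the solution on $\Z^d$ whose initial state equals that of $u$ on $B(0,R)$ and equals $u_*$ elsewhere. By Lemma~\ref{L:loc}, $|u(T,0)-u'(T,0)|\leq\eta/6$, which completes the proof.\qed

\subsection{Deviations from the rate equation}\label{S:dev}

We return to general $(\La,q)$ and fix $\ga$ and $T$. Let $X^\De$ be the process with parameters $(q,\ga,r',N)$ on a finite set $\De$, started with $\lfloor Nu_*\rfloor$ particles at each site of $\De$. Put $Y:=X^\De/N$, which is zero outside $\De$.

Let $t_0:=0$, $t_1\in(0,T]$, and $t_{n+1}:=t_n+T$ for $n\geq1$. Let $u^n$ be the solution on $\De$ that is started at time $t_{n-1}$ in $Y_{t_{n-1}}$. We stress that $u^n$ is defined with the function $f$ of $r$, not that of $r'$. The set of {\em errors} is
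\begin{equation}\label{errors}
E:=\big\{(i,n):i\in\De,\ n\geq1,\ |Y_{t_n}(i)-u^n(t_n,i)|>\eta/2\big\}.
\end{equation}

\begin{proposition}{\bf(Errors are sparse)}\label{P:dev}
There exist a neighborhood $\mathcal U$ of $r$ and constants $c>0$ and $C,N_0<\infty$ such that for all $r'\in\mathcal U$ and $N\geq N_0$, all $\De$ and $t_1$, and all finite $S\subset\La\times\{1,2,\ldots\}$,
\begin{equation}\label{sparse}
\P[S\subset E]\leq2e^{-cN|S|}.
\end{equation}
Moreover,
\begin{equation}\label{moment}
\int_{(n-1)T}^{nT}\E\big[Y_t(o)^K\big]\,\di t\leq C\qquad(n\geq1).
\end{equation}
\end{proposition}
{\bf Proof} We restrict $r'$ to a compact neighborhood of $r$ in $\mathcal R$. Constants denoted by $c$ and $C$ are positive and may change from line to line. They do not depend on $r',N,\De,t_1$ or $S$. Recall (\ref{omega}), let $S_n:=\{y:(y,n)\in S\}$, and put
\begin{equation}
\omega^n:=\sum_{y\in S_n}\omega_y,\qquad\Omega_t:=\sum_{n\geq1}e^{-|t-nT|}\omega^n.
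\end{equation}
These weights are bounded by $C$ and change at most by a factor $e^\kappa$ along an edge. In addition, $|\frac{\partial}{\partial t}\Omega_t|\leq\Omega_t$ a.e., $\omega^n\leq e^{2T}\Omega_t$ for $t\in[t_{n-1},t_n]$, and
\begin{equation}\label{mass}
\sum_i\Omega_0(i)+\int_0^\infty\sum_i\Omega_t(i)\,\di t\leq C|S|.
\end{equation}

Our first aim is to bound
\begin{equation}
\mathcal A:=\int_0^\infty\sum_{i\in\De}\Omega_t(i)\big(1+Y_t(i)^K\big)\,\di t,
\end{equation}
which controls the weighted number of transitions. Fix a constant $\theta>0$ such that $\theta\Omega\leq1$, and let $F_t(x):=\exp(\theta\sum_i\Omega_t(i)x(i))$. Let $G$ denote the generator of $X^\De$. For $0\leq z\leq1$, we have $e^z-1\leq2z$ and $e^{-z}-1\leq-z/2$. Hence, with $y=x/N$, the time derivative, the births at $i$, and the jumps from $i$ together contribute at most $C\theta N\Omega_t(i)(1+y(i)^{K-1})$ to $F_t^{-1}(\frac{\partial}{\partial t}+G)F_t$. Annihilations give a nonpositive contribution. Single deaths at $i$ contribute at most $-\frac12\theta\Omega_t(i)$ times their rate, and this rate is at least $N(c\,y(i)^K-C)$. Altogether,
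\begin{equation}
F_t^{-1}\big(\tfrac{\partial}{\partial t}+G\big)F_t\leq\theta N\sum_{i\in\De}\Omega_t(i)\big(C-c(1+y(i)^K)\big).
\end{equation}
Multiplying $F_t(X^\De_t)$ by the exponential of minus the time integral of the right-hand side thus gives a nonnegative supermartingale. Since $F_t\geq1$ and $Y_0\leq u_+$, it follows from (\ref{mass}) that
\begin{equation}\label{expA}
\E\big[e^{c\theta N\mathcal A}\big]\leq e^{C\theta N|S|}.
\end{equation}
By Jensen's inequality with $S=\{(o,n)\}$, this implies (\ref{moment}). By Markov's inequality, it also gives a constant $C_1$ such that
\begin{equation}\label{Abd}
\P\big[\mathcal A>C_1|S|\big]\leq e^{-N|S|}.
\end{equation}

We now compare $Y$ with the functions $u^n$. Let $\varphi(z):=(z^2+N^{-1})^{1/2}$. This function is convex, with $|\varphi'|\leq1$ and $\varphi''\leq N^{1/2}$. For $t\in[t_{n-1},t_n]$, put $Z_t:=Y_t-u^n(t,\cdot)$ and
\begin{equation}
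V^n_t:=e^{-\Gamma(t-t_{n-1})}\sum_{i\in\La}\omega^n(i)\varphi\big(Z_t(i)\big),\qquad\mbox{where }\Gamma:=\ga e^\kappa+\Theta.
\end{equation}
For $i\in\De$, the drift of $Z_t(i)$ equals
\begin{equation}
LZ_t(i)+f(Y_t(i))-f(u^n(t,i)),
\end{equation}
up to an error of at most $C(|r'-r|+N^{-1})(1+Y_t(i)^K)$. By convexity and the definition of $\Theta$,
\begin{equation}
\varphi'(Z_t(i))\big\{LZ_t(i)+f(Y_t(i))-f(u^n(t,i))\big\}\leq\ga\sum_jq(j,i)\varphi(Z_t(j))+\Theta\varphi(Z_t(i)).
\end{equation}
After summation against $\omega^n$, these terms are compensated by the derivative of $e^{-\Gamma(t-t_{n-1})}$.

A transition changes $Y(i)$ by at most $2/N$, and the total rate of the transitions that affect $i$ is at most $CN(1+Y_t(i)^K+\sum_jq(j,i)Y_t(j))$. Therefore the second order terms in the expansion of $\varphi$ contribute at most $CN^{-1/2}\sum_{i\in\De}\Omega_t(i)(1+Y_t(i)^K)$ to the drift of $V^n$. Since $Z=0$ at the start of each interval, $V^n_{t_{n-1}}\leq CN^{-1/2}|S_n|$. Summing over $n$, we arrive at
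\begin{equation}\label{sumV}
\sum_nV^n_{t_n}\leq CN^{-1/2}|S|+C\big(|r'-r|+N^{-1/2}\big)\mathcal A+M_\infty.
\end{equation}
Here $(M_t)_{t\geq0}$ is the local martingale obtained by concatenating the martingale parts of the $V^n$. It is eventually constant, and its jumps are at most $C/N$. By the bound on the transition rates and the boundedness of $\omega^n$, its predictable quadratic variation satisfies $\langle M\rangle_\infty\leq C\mathcal A/N$.

On the event $\{S\subset E\}$, the left-hand side of (\ref{sumV}) is at least $2c_*|S|$, where $c_*:=e^{-\Gamma T}\eta/4$. We choose $\mathcal U$ so small and $N_0$ so large that on $\{\mathcal A\leq C_1|S|\}$, the first two terms on the right add up to at most $c_*|S|$. On the intersection of the two events,
\begin{equation}\label{Mbig}
M_\infty\geq c_*|S|\quad\mbox{and}\quad\langle M\rangle_\infty\leq C|S|/N.
\end{equation}
Bernstein's inequality for a local martingale with jumps bounded by $b$ says that $\P[M_t\geq x,\ \langle M\rangle_t\leq w]\leq\exp(-x^2/(2(w+bx)))$. Hence (\ref{Mbig}) has probability at most $e^{-cN|S|}$. Together with (\ref{Abd}), this proves (\ref{sparse}).\qed

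The next lemma reduces both theorems to an estimate for the finite systems.

\begin{lemma}{\bf(From finite systems to invariant laws)}\label{L:inv}
Let $r'\in\mathcal U$ and $N\geq N_0$. Assume that for each $t>0$,
\begin{equation}\label{goal}
\P\big[|Y_t(o)-u_*|>\eta\big]\leq\eta\quad\mbox{for all sufficiently large }\De.
\end{equation}
Then the $(q,\ga,r',N)$-process has a homogeneous invariant law $\nu$ such that $\nu(\{x:|x(o)/N-u_*|>\eta\})\leq\eta$.
\end{lemma}
{\bf Proof} Let $X$ be the infinite system started in the constant state $\lfloor Nu_*\rfloor$. Letting $\De\uparrow\La$, we see that $X/N$ satisfies (\ref{moment}) and the inequality in (\ref{goal}). The laws $n^{-1}\int_0^n\P[X_t\in\cdot\,]\,\di t$ are homogeneous and have bounded $K$-th moments at each site, so they are tight in $\mathcal E$. Since the semigroup preserves bounded Lipschitz functions, each cluster point is invariant. It inherits homogeneity and the desired bound.\qed

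\subsection{Coexistence on the integer lattice}\label{S:Zd}

We use Toom's theorem \cite{Too80} in the following form. It allows errors that are not independent.

\begin{theorem}{\bf(Toom)}\label{T:toom}
Let $A_1,\ldots,A_m$ be finite nonempty subsets of $\Z^d$ whose convex hulls have no point in common. For each $\eta>0$ there is an $\eps>0$ with the following property. Let $E$ be a random subset of $\Z^d\times\{1,2,\ldots\}$ such that $\P[S\subset E]\leq\eps^{|S|}$ for all finite $S$. Define $\chi_0:=1$ and
\begin{equation}\label{CA}
\chi_n(i):=1_{\{(i,n)\notin E\}}\max_s\min_{j\in A_s}\chi_{n-1}(i+j)\qquad(n\geq1,\ i\in\Z^d).
\end{equation}
Then $\P[\chi_n(i)=0]\leq\eta$ for all $n$ and $i$.
\end{theorem}

\noi
{\bf Proof of Theorem~\ref{T:Zd}} Take $o=0$ and let $\ga,T,R,A_1,A_2,A_3$ be as in Proposition~\ref{P:erode}. Let $\eps$ be as in Theorem~\ref{T:toom}. We apply Proposition~\ref{P:dev} and increase $N_0$ so that $2e^{-cN_0}\leq\eps$ and $N_0^{-1}\leq\eta/3$.

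Given $t>0$, choose $n$ and $t_1$ such that $t_n=t$, and let $\De\supset B(o,nR)$. Call $(i,k)$ {\em good} if $|Y_{t_k}(i)-u_*|\leq\eta$. Define $\chi$ by (\ref{CA}), with $E$ as in (\ref{errors}). We claim that for $1\leq k\leq n$ and $i\in B(o,(n-k)R)$,
\begin{equation}\label{claim}
\chi_k(i)=1\quad\mbox{implies that}\quad(i,k)\mbox{ is good}.
\end{equation}
The spatially constant solution started in $\lfloor Nu_*\rfloor/N$ stays within distance $1/N$ of $u_*$. By Lemma~\ref{L:loc}, it follows that $|u^1(t_1,i)-u_*|\leq\eta/2$. Thus $(i,1)$ is good unless it is an error, which proves (\ref{claim}) for $k=1$.

Let $k\geq2$ and $\chi_k(i)=1$. By induction, there is an $s$ such that $(j,k-1)$ is good for all $j\in i+A_s$. Proposition~\ref{P:erode} gives $|u^k(t_k,i)-u_*|\leq\eta/2$. Since $(i,k)\notin E$, the point $(i,k)$ is good. This proves (\ref{claim}).

By (\ref{sparse}) and Theorem~\ref{T:toom}, $\P[\chi_n(o)=0]\leq\eta$, so (\ref{goal}) holds. Applying Lemma~\ref{L:inv} with $u_*=u_-$ and with $u_*=u_+$, we obtain (\ref{phases}).\qed

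\subsection{Coexistence on nonamenable lattices}\label{S:non}

On a nonamenable lattice, droplets shrink in the $\ell^2$ sense. We identify kernels on $\La$ with operators on $\ell^2(\La)$ and write $\|\cdot\|_{\rm op}$ for the operator norm.

\begin{lemma}{\bf(Contraction of droplets)}\label{L:contr}
Assume that $\ga\,\gap(q)>\Theta$. Then there exist $T,R$ with $\eps_R\leq\eta/8$, and a nonnegative kernel $P$ of range $R$ with $\|P\|_{\rm op}\leq\eta/8$, with the following property. If $u$ is a solution on a set containing $B(i,R)$, and $D:=\{j\in B(i,R):|u(0,j)-u_*|>\eta\}$, then
\begin{equation}\label{contr}
|u(T,i)-u_*|\leq\eta/4+P1_D(i).
\end{equation}
\end{lemma}
{\bf Proof} Let $u'$ be a solution on $\La$ such that $|u'(0,\cdot)-u_*|\leq\eta$ outside a finite set $D$. Let $y_\pm$ be the spatially constant solutions started in $u_*\pm\eta$, which both converge to $u_*$. Let $z(t,j)$ be the distance of $u'(t,j)$ to the interval $[y_-(t),y_+(t)]$. Then $z$ satisfies (\ref{kato}), is bounded by $\ov u$, and vanishes outside $D$ at time zero.

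Put $Qz(i):=\sum_jq(j,i)z(j)$. The function $\tilde z:=z1_{\La\setminus D}$ starts in zero and satisfies
\begin{equation}
\tfrac{\partial}{\partial t}\tilde z\leq(L+\Theta)\tilde z+\ga\,\ov u(t)\,Q1_D
\end{equation}
at all sites. We use this up to time one and use (\ref{kato}) afterwards. This gives $z(T,\cdot)\leq P_T1_D$ for $T\geq1$, where
\begin{equation}
P_T:=e^{(T-1)(L+\Theta)}\Big(\ov u(1)+\ga\int_0^1\ov u(s)\,e^{(1-s)(L+\Theta)}Q\,\di s\Big)
\end{equation}
is a nonnegative kernel. Since $\|e^{tL}\|_{\rm op}\leq e^{-\ga\,\gap(q)t}$, we can fix $T$ such that $\|P_T\|_{\rm op}\leq\eta/8$ and $|y_\pm(T)-u_*|\leq\eta/8$.

Now choose $R$ with $\eps_R\leq\eta/8$ and put $P(i,j):=P_T(i,j)1_{\{\dist(i,j)\leq R\}}$. Given $u$, let $u'$ start in $u(0,\cdot)$ on $B(i,R)$ and in $u_*$ elsewhere. Then (\ref{contr}) follows from Lemma~\ref{L:loc}.\qed

\noi
{\bf Proof of Theorem~\ref{T:non}} Let $T,R,P$ be as in Lemma~\ref{L:contr}. For finite $D\subset\La$, put $\Psi(D):=\{i:P1_D(i)>\eta/4\}$. The map $\Psi$ is monotone, and by Chebyshev's inequality,
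\begin{equation}\label{shrink}
|\Psi(D)|\leq(4/\eta)^2\|P\|_{\rm op}^2|D|\leq|D|/4.
\end{equation}
Choose $n$, $t_1$ and $\De$ as in the proof of Theorem~\ref{T:Zd}, and assume that $N^{-1}\leq\eta/3$. Define finite sets by $D_0:=\emptyset$ and
\begin{equation}
D_k:=\{i:(i,k)\in E\}\cup\Psi(D_{k-1})\qquad(1\leq k\leq n).
\end{equation}
The induction that proved (\ref{claim}), with Lemma~\ref{L:contr} in place of Proposition~\ref{P:erode}, shows that $(o,n)$ is good unless $o\in D_n$.

Call $(i,k)$ and $(j,k+1)$ adjacent if $\dist(i,j)\leq R$. This makes $\La\times\N$ into a graph with degrees at most $b:=2|B(o,R)|$. Assume that $o\in D_n$. Let $\mathcal C$ be the connected component of $(o,n)$ in the finite set $\{(i,k):k\leq n,\ i\in D_k\}$, and let $\mathcal C_k:=\{i:(i,k)\in\mathcal C\}$. If $(i,k)\in\mathcal C\setminus E$, then $i\in\Psi(D_{k-1})$. All sites of $D_{k-1}$ within distance $R$ of $i$ belong to $\mathcal C_{k-1}$, so in fact $i\in\Psi(\mathcal C_{k-1})$. By (\ref{shrink}), it follows that $|\mathcal C\setminus E|\leq|\mathcal C|/4$. In particular, at least half of the points of $\mathcal C$ are errors.

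There are at most $(eb)^m$ connected sets of size $m$ that contain a given point, and each has $2^m$ subsets. Let $N$ be so large that $\eps:=2e^{-cN}\leq1$. Then Proposition~\ref{P:dev} gives
\begin{equation}
\P[o\in D_n]\leq\sum_{m\geq1}(2eb)^m\eps^{m/2},
\end{equation}
which is at most $\eta$ for large $N$, uniformly in $n$, $t_1$ and $\De$. Thus (\ref{goal}) holds for both values of $u_*$, and Lemma~\ref{L:inv} completes the proof.\qed

\end{document}
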